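\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\arc}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}
\newcommand{\sk}{\mathsf k}

\title{Multiline Queues for All Nonsymmetric Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corteel, Mandelshtam and Williams expressed the nonsymmetric Macdonald
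polynomial $E_\lambda$ as a sum over multiline queues when $\lambda$ is a
partition, and asked for a formula of this kind for every composition. We give
one, with an arbitrary basement. Its weights are products, and for a partition
it reduces to their formula term by term. The proof follows a path in the
Yang--Baxter graph along which blocks of equal parts move together. We also
expand every $E_\gamma$ in ASEP polynomials, and we show that the original
queues cannot carry a formula with product weights.
\end{abstract}

\section{Introduction}

A multiline queue is an array of balls on a cylinder in which each ball is
linked to a ball of the row below. Martin \cite{Mar} gave such arrays weights
depending on a parameter $t$ in order to describe the stationary state of the
multispecies exclusion process. Corteel, Mandelshtam and Williams \cite{CMW}
added a parameter $q$ and variables $x_1,\dots,x_n$. They proved that the
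generating functions $F_\mu$ of queues with bottom row $\mu$ are the ASEP
polynomials of Cantini, de~Gier and Wheeler \cite{CGW}. In particular
$F_\lambda$ is the nonsymmetric Macdonald polynomial $E_\lambda$ when $\lambda$
is a partition.

For other compositions $F_\gamma$ and $E_\gamma$ are in general different.
Finding a multiline queue formula for all the $E_\gamma$ is posed as an open
problem in \cite[Remark~1.14]{CMW}, and Jin and Lin report in 2026 that it
remains open \cite[Section~12]{JL}. Several formulas of other kinds are known:
the non-attacking fillings of Haglund, Haiman and Loehr \cite{HHL}, their
versions with a permuted basement \cite{Fer,Al}, the alcove walks of Ram and Yip
\cite{RY,GR}, the lattice paths of Borodin and Wheeler \cite{BW}, and the
tableau formulas of \cite{JL}. The distinctive feature of a multiline queue is
its rule for equal parts. If a ball lies directly above a ball of its own kind,
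the two must be linked. This removes many terms, and the remaining ones still
have product weights. Our queues keep this feature. They are defined for every
composition, and they coincide with those of \cite{CMW}, with the same weights,
for a partition.

The method is a walk in the Yang--Baxter graph, in the sense of Lascoux
\cite{Las}. The vertices of this graph are compositions, and its edges are the
two recursions of Knop and Sahi \cite{Kn,Sa}, which exchange two adjacent parts
or rotate the composition. We attach a column of the cylinder to each part. A
rotation then places a ball. The main step is to show that, when a block of
equal parts crosses another block, the coefficients are sums of queue weights.

The paper is organized as follows.

Section~\ref{s2} recalls the recursions and rewrites them as local moves on
words. This is a change of notation for known relations between permuted
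basement polynomials, see \cite{Fer,Al,GR}.

Section~\ref{s3} computes the crossing of two blocks. The tool is a trace over a
$t$-oscillator. The use of such traces for queue weights comes from the matrix
product approach to the exclusion process \cite{PEM,CGW,Mar,KOS}. The crossing
of a single part through a block already occurs in \cite{KS,GR}.

In Section~\ref{s4} we define the queues associated to a composition, prove the
formula (Theorem~\ref{thm:main}) and count its terms.

Section~\ref{s5} contains the comparison with \cite{CMW}, the expansion in ASEP
polynomials and the Jack limit. There we also prove that some enlargement of the
class of queues is necessary.

\section{A Yang--Baxter graph with columns}\label{s2}

\subsection{Ranks and recursions}

Fix $n\geq1$. For $\gamma\in\N^n$ the \emph{rank} of the $i$th part is
\[
\rho_i(\gamma)=\#\{j:\gamma_j<\gamma_i\}+\#\{j<i:\gamma_j=\gamma_i\},
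\]
and the \emph{spectral vector} has the entries
$y_i(\gamma)=q^{\gamma_i}t^{\rho_i(\gamma)}$.

\begin{Example}
For $\gamma=(0,2,1,2,0)$ the ranks are $(0,3,2,4,1)$, and the spectral vector is
$(1,q^2t^3,qt^2,q^2t^4,t)$.
\end{Example}

On $\mathbb Q(q,t)[x_1,\dots,x_n]$ consider the operators
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad
(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),
\]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. The $T_i$ satisfy the braid relations
and
\begin{equation}\label{eq:hecke}
T_i^2=(t-1)T_i+t,\qquad T_ix_iT_i=t\,x_{i+1},\qquad T_ix_j=x_jT_i\quad(j\neq i,i+1).
\end{equation}
For $\sigma\in\Sn$, let $T_\sigma$ be the product of the $T_i$ along a reduced
word. The Cherednik operators are
\[
Y_i=t^{n-i}\,T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{i-1}.
\]
The \emph{nonsymmetric Macdonald polynomial} $E_\gamma$ is the unique polynomial
with $Y_iE_\gamma=y_i(\gamma)E_\gamma$ for all $i$ in which $x^\gamma$ has
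coefficient $1$ \cite{Ch}. This is the convention of \cite{HHL,CMW}. We use the
following standard result, see \cite{Kn,Sa} and \cite[Section~2]{HHL}.

\begin{Proposition}\label{prop:KS}
One has $E_{(0,\dots,0)}=1$ and
\begin{enumerate}
\item $T_iE_\gamma=tE_\gamma$ if $\gamma_i=\gamma_{i+1}$;
\item $E_{s_i\gamma}=\Big(T_i+\dfrac{1-t}{1-y_i(\gamma)/y_{i+1}(\gamma)}\Big)E_\gamma$
if $\gamma_i>\gamma_{i+1}$;
\item $E_{(\gamma_n+1,\gamma_1,\dots,\gamma_{n-1})}=q^{\gamma_n}x_1\,\omega^{-1}E_\gamma$.
\end{enumerate}
\end{Proposition}

Since $Y_n=\omega T_1\cdots T_{n-1}$, the last identity can be written
\begin{equation}\label{eq:affine}
E_{(\gamma_n+1,\gamma_1,\dots,\gamma_{n-1})}
=t^{-\rho_n(\gamma)}\,x_1T_1\cdots T_{n-1}E_\gamma .
\end{equation}
Each part keeps its rank when two adjacent unequal parts are exchanged, and also
under the rotation in \eqref{eq:affine}.

\subsection{Words}

\begin{Definition}
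A \emph{letter} $a_p$ consists of a \emph{height} $a\in\N$ and a \emph{column}
$p\in\{1,\dots,n\}$. A \emph{full word} is a sequence of $n$ letters with
distinct columns. Let $\gamma$ be its sequence of heights and let $\sigma(i)$ be
the column of its $i$th letter. The polynomial of this word is
\[
E_\gamma^\sigma=t^{-\tw}\,T_\sigma E_\gamma,\qquad
\tw=\#\{i<j:\ \sigma(i)>\sigma(j),\ \rho_i(\gamma)<\rho_j(\gamma)\}.
\]
We denote it by the word enclosed in square brackets.
\end{Definition}

Thus $E_\gamma^{\rm id}=E_\gamma$, and the $E_\gamma^\sigma$ are the permuted
basement polynomials, up to conventions. If all the heights are $0$, then $\tw$
is the length of $\sigma$, so the polynomial is $1$.

\begin{Example}
For $n=2$ one has $[1_1\,0_2]=x_1$, $[1_2\,0_1]=x_2$ and
$[0_1\,1_2]=x_2+\frac{1-t}{1-qt}\,x_1$.
\end{Example}

The columns are placed on a circle. For $u\neq d$, let $\arc ud$ be the set of
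columns met strictly between $u$ and $d$ when one goes from $u$ to the right,
with $1$ following $n$. Let $Q$ be an indeterminate. For a set of columns $C$
containing neither $u$ nor $d$, put
\begin{equation}\label{eq:w}
\pi(u,d;C)=t^{|C\cap\arc ud|}\,Q^{\chi(u>d)},\qquad
w(u,d;C)=\frac{(1-t)\,\pi(u,d;C)}{1-Qt^{|C|+1}},
\end{equation}
where $\chi$ is $1$ on a true statement and $0$ on a false one. We write $C+p$
and $C-p$ for the set $C$ with $p$ added or removed.

\subsection{Local moves}

Below, $\mathbf v$ and $\mathbf v'$ are possibly empty sequences of letters, and
every word in brackets is full.

\begin{Definition}\label{def:spect}
Let $a>b$. The set $C_{a,b}(\mathbf v,\mathbf v')$ of \emph{spectators} consists
of the columns of the following letters: those of $\mathbf v$ whose height $h$
satisfies $b<h\leq a$, and those of $\mathbf v'$ whose height satisfies
$b\leq h<a$.
\end{Definition}

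\begin{Proposition}\label{prop:moves}
\begin{enumerate}
\item $[\mathbf v\,a_pa_{p'}\,\mathbf v']=[\mathbf v\,a_{p'}a_p\,\mathbf v']$.
\item $[a_p\,\mathbf v]=x_p\,[\mathbf v\,(a-1)_p]$ if $a\geq1$.
\item If $a>b$ then, with $C=C_{a,b}(\mathbf v,\mathbf v')$ and $Q=q^{a-b}$,
\[
[\mathbf v\,b_{p'}a_p\,\mathbf v']=[\mathbf v\,a_pb_{p'}\,\mathbf v']
+w(p',p;C)\,[\mathbf v\,a_{p'}b_p\,\mathbf v'] .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
In each case $\gamma$ and $\sigma$ refer to the word on the left side. In
parts~1 and~3 the two displayed letters occupy the places $i$ and $i+1$.

1. We may assume $p<p'$. Then
$T_{\sigma s_i}E_\gamma=T_\sigma T_iE_\gamma=tT_\sigma E_\gamma$. The two letters
have consecutive ranks, so the exchange of their columns increases $\tw$ by
exactly $1$.

2. Write $\sigma=s_{p-1}\cdots s_1\tau$ with $\tau(1)=1$; the lengths add. Let
$\theta=s_1\cdots s_{n-1}$ and $\tau'=\theta^{-1}\tau\theta$, so that
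$\tau'(n)=n$. The operator $T_\tau$ commutes with $x_1$, and the braid relations
give $T_\tau T_\theta=T_\theta T_{\tau'}$. Hence, by \eqref{eq:hecke},
\[
T_\sigma\,x_1T_\theta
=(T_{p-1}\cdots T_1x_1T_1\cdots T_{p-1})\,T_p\cdots T_{n-1}T_{\tau'}
=t^{p-1}x_p\,T_{\sigma\theta}.
\]
The permutation $\sigma\theta$ lists the columns of $\mathbf v\,(a-1)_p$. Let
$\gamma'$ be the heights of this word, and let $\rho$ be the rank of the letter
which moves. By \eqref{eq:affine},
\[
T_\sigma E_\gamma=t^{p-1-\rho}\,x_p\,T_{\sigma\theta}E_{\gamma'} .
\]
Let $l$ count the letters of $\mathbf v$ with column less than $p$ and rank
greater than $\rho$. Let $l'$ count those with column greater than $p$ and rank
less than $\rho$. Then $p-1-\rho=l-l'$. The moving letter contributes $l$ to
$\tw$ in the first word and $l'$ in the second, and the other pairs contribute
equally to both. The identity follows.

3. The spectators are exactly the columns of the letters whose ranks lie
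strictly between those of $b_{p'}$ and $a_p$. So Proposition~\ref{prop:KS} gives
\[
E_\gamma=(T_i+c)E_{s_i\gamma},\qquad c=\frac{1-t}{1-z},\qquad z=Qt^{|C|+1}.
\]
Put $\epsilon=\chi(p'>p)$. Since $t-1+c=zc$, the quadratic relation yields
\[
T_\sigma E_\gamma=t^{\epsilon}\,T_{\sigma s_i}E_{s_i\gamma}
+z^{\epsilon}c\;T_\sigma E_{s_i\gamma}.
\]
The first term belongs to the word $\mathbf v\,a_pb_{p'}\,\mathbf v'$, whose
statistic is $\tw-\epsilon$. This gives the coefficient $1$.

The second term belongs to $\mathbf v\,a_{p'}b_p\,\mathbf v'$. We compare its
statistic with $\tw$. The displayed pair changes the statistic by $-\epsilon$. A
letter which is not a spectator changes nothing. A spectator in column $k$ can
only be counted together with the letter of height $a$ if it lies in
$\mathbf v$, and only with the letter of height $b$ if it lies in $\mathbf v'$.
In both cases its contribution changes by $\chi(k>p')-\chi(k>p)$. If $p'<p$, the
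coefficient is therefore $c\,t^{|C\cap\arc{p'}p|}$. If $p'>p$, it is
\[
zc\,t^{-1-|C\cap\arc p{p'}|}=c\,Q\,t^{|C\cap\arc{p'}p|}.
\]
In both cases this is $w(p',p;C)$.
\end{proof}

By part~1, a block of adjacent letters of height $a$ can be denoted by $a_A$,
where $A$ is its set of columns.

\section{Crossing of blocks}\label{s3}

\subsection{Weights of pairings}

\begin{Definition}\label{def:W}
Let $U$, $D$, $C$ be pairwise disjoint sets of columns with $|U|=|D|=j$, and
write $U=\{u_1>\dots>u_j\}$. The \emph{weight} of a bijection $\beta:U\to D$ is
\[
\prod_{i=1}^j w\big(u_i,\beta(u_i);\,C\cup\{\beta(u_{i+1}),\dots,\beta(u_j)\}\big).
\]
Let $W(U,D;C)$ be the sum of the weights of all the bijections. In particular
$W(\varnothing,\varnothing;C)=1$.
\end{Definition}

\begin{Example}\label{ex:W}
For $U=\{1,2\}$, $D=\{3,4\}$ and $C=\varnothing$, the column $2$ is sent either
to $3$ or, passing $3$, to $4$. Hence
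\[
W=\frac{(1-t)+(1-t)t}{1-Qt^2}\cdot\frac{1-t}{1-Qt}
=\frac{(1-t)(1-t^2)}{(1-Qt)(1-Qt^2)} .
\]
\end{Example}

\subsection{A trace over the $t$-oscillator}

Let three operators act on the right of the vectors $e_0,e_1,\dots$ by
\[
e_N\su=e_{N+1},\qquad e_N\sd=(1-t^N)e_{N-1},\qquad e_N\sk=t^Ne_N .
\]
They satisfy $\su\sk=t\,\sk\su$, $\sk\sd=t\,\sd\sk$, $\sd\su=1-\sk$ and
$\su\sd=1-t\sk$. So $\su\sd$ can be reordered in two ways:
\begin{equation}\label{eq:two}
\su\sd=t\,\sd\su+(1-t),\qquad\qquad \su\sd=\sd\su+(1-t)\sk .
\end{equation}
For a product $X$ of these operators, let $\langle X\rangle$ be the power series
in $Q$ whose coefficient of $Q^N$ is the coefficient of $e_N$ in $e_NX$. A shift
of $N$ shows that
\begin{equation}\label{eq:cyc}
\langle X\su\rangle=Q\,\langle\su X\rangle,\qquad
\langle\sd X\rangle=Q\,\langle X\sd\rangle .
\end{equation}
Put $Z(U,D;C)=\langle X_1\cdots X_n\rangle$, where $X_p$ is $\su$, $\sd$ or $\sk$
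when $p$ belongs to $U$, $D$ or $C$ respectively, and $X_p=1$ otherwise.

\begin{Lemma}\label{lem:trace}
One has $W(U,D;C)=(1-Qt^{|C|})\,Z(U,D;C)$.
\end{Lemma}

\begin{proof}
For $U=\varnothing$ this is a geometric series. Otherwise take $u\in U$, and move
the factor $\su$ of column $u$ to the right, once around the circle. It gains a
factor $t$ at each $\sk$, and a factor $Q$ when it goes from the end of the
product to its beginning. At each $\sd$ we apply the first relation
\eqref{eq:two}: either the factor passes and gains $t$, or both operators
disappear and leave $1-t$. After a full turn we obtain
\[
\big(1-Qt^{|C|+|D|}\big)Z(U,D;C)
=\sum_{d\in D}(1-t)\,\pi\big(u,d;C\cup(D-d)\big)\,Z(U-u,D-d;C).
\]
For $u=\max U$, the function $W$ satisfies the same recursion by its definition.
We conclude by induction on $|U|$.
\end{proof}

The proof allows any $u\in U$, so the order chosen for $U$ in
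Definition~\ref{def:W} does not affect $W$. The second relation \eqref{eq:two}
gives two further recursions, and these are the ones adapted to the graph.

\begin{Lemma}\label{lem:rec}
\begin{enumerate}
\item If $p\in D$ then
\[
W(U,D;C)=\sum_{u\in U}w(u,p;C)\,W(U-u,D-p;C+u).
\]
\item If $p\notin U\cup D\cup C$ then
\[
W(U,D;C)=W(U,D;C+p)+\sum_{u\in U}w(u,p;C)\,W(U-u+p,D;C+u).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Move the factor $\sd$ of column $p$ to the left, once around the circle. It
gains $t$ at each $\sk$, and $Q$ when it goes from the beginning of the product
to its end. At each $\su$ it either passes freely, or the two operators are
replaced by $(1-t)\sk$. Thus
\[
(1-Qt^{|C|})\,Z(U,D;C)=\sum_{u\in U}(1-t)\,\pi(u,p;C)\,Z(U-u,D-p;C+u).
\]
Apply Lemma~\ref{lem:trace} on both sides.

2. Insert $1=\sk+\sd\su$ in column $p$. This gives $Z(U,D;C)=Z(U,D;C+p)+Z'$,
where $Z'$ has $\sd\su$ in column $p$. Move this $\sd$ to the left as before. At
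the end of its turn it has gained $Qt^{|C|}$, and it meets the $\su$ of column
$p$. Therefore
\[
Z'=\sum_{u\in U}(1-t)\,\pi(u,p;C)\,Z(U-u+p,D;C+u)
+Qt^{|C|}\big(Z'+(1-t)Z(U,D;C+p)\big).
\]
It follows that
\begin{align*}
(1-Qt^{|C|})\,Z(U,D;C)={}&(1-Qt^{|C|+1})\,Z(U,D;C+p)\\
&+\sum_{u\in U}(1-t)\,\pi(u,p;C)\,Z(U-u+p,D;C+u).
\end{align*}
By Lemma~\ref{lem:trace} this is the assertion.
\end{proof}

These are identities between rational functions whose denominators are products
of factors $1-Qt^i$. So $Q$ may be specialized to a positive power of $q$.

\subsection{The crossing rule}

\begin{Theorem}\label{thm:cross}
Let $a>b$, $Q=q^{a-b}$ and $C=C_{a,b}(\mathbf v,\mathbf v')$. Then
\[
[\mathbf v\,b_B\,a_A\,\mathbf v']
=\sum_{A'}W(A'\setminus A,\,A\setminus A';\,C)\;[\mathbf v\,a_{A'}\,b_{B'}\,\mathbf v'],
\]
where $A'$ runs over the subsets of $A\cup B$ with $|A'|=|A|$, and
$B'=(A\cup B)\setminus A'$.
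\end{Theorem}

\begin{proof}
Suppose first that $A=\{p\}$. The claim is that the letter of height $a$ stays
in column $p$ with coefficient $1$, and goes to $u\in B$ with coefficient
$w(u,p;C)$. We use induction on $|B|$, the case $B=\varnothing$ being trivial.
Write $B=B_0+r$. Proposition~\ref{prop:moves} gives
\[
[\mathbf v\,b_B\,a_p\,\mathbf v']
=[\mathbf v\,b_{B_0}\,a_p\,b_r\mathbf v']
+w(r,p;C)\,[\mathbf v\,b_{B_0}\,a_r\,b_p\mathbf v'].
\]
Apply the induction hypothesis to the two terms, whose spectators are $C+r$ and
$C+p$. The final columns $p$ and $r$ receive the coefficients $1$ and
$w(r,p;C)$. A final column $u\in B_0$ receives
\begin{equation}\label{eq:hop}
w(u,p;C+r)+w(r,p;C)\,w(u,r;C+p).
\end{equation}
Put $z=Qt^{|C|+1}$ and $\pi=\pi(u,p;C)$. If $r\in\arc up$, then
$\pi(u,p;C+r)=t\pi$ and $\pi(u,r;C+p)\pi(r,p;C)=\pi$. Otherwise
$\pi(u,p;C+r)=\pi$, while the journey from $u$ to $r$ to $p$ contains an
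additional turn, so that $\pi(u,r;C+p)\pi(r,p;C)=z\pi$. Now
\[
t(1-z)+(1-t)=(1-z)+(1-t)z=1-zt .
\]
So in both cases \eqref{eq:hop} equals $(1-t)\pi/(1-z)=w(u,p;C)$.

Now let $|A|\geq2$, and use induction on $|A|$. Choose $p\in A$ and write
$a_A=a_p\,a_{A-p}$. By the first case, with the convention $w(p,p;C)=1$,
\[
[\mathbf v\,b_B\,a_A\,\mathbf v']
=\sum_{u\in B+p}w(u,p;C)\,[\mathbf v a_u\;b_{B+p-u}\;a_{A-p}\,\mathbf v'].
\]
The induction hypothesis applies to each term, with spectators $C+u$. Fix the
final set $A'$, and put $U=A'\setminus A$ and $D=A\setminus A'$.

If $p\notin A'$, the terms which contribute are those with $u\in U$, and the
coefficient of $A'$ is
\[
\sum_{u\in U}w(u,p;C)\,W(U-u,D-p;C+u).
\]
If $p\in A'$, they are those with $u=p$ or $u\in U$, and the coefficient is
\[
W(U,D;C+p)+\sum_{u\in U}w(u,p;C)\,W(U-u+p,D;C+u).
\]
By Lemma~\ref{lem:rec}, both expressions equal $W(U,D;C)$.
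\end{proof}

The columns of $A\cap A'$ do not enter the coefficient. This is the source of
the compulsory vertical links in the next section.

\section{Multiline queues associated to a composition}\label{s4}

\subsection{Runs, queues and weights}

Fix $\gamma\in\N^n$ and $\sigma\in\Sn$, and let $L=\max_i\gamma_i$.

\begin{Definition}
Let $r\geq1$. Erase from $\gamma$ the parts smaller than $r-1$, and cut what
remains into maximal stretches of equal parts. The sets of indices of these
stretches are the \emph{$r$-runs}. They are ordered from left to right. The
common value of $\gamma$ on a run $R$ is denoted by $\gamma_R$. We write $j<R$
or $j>R$ when $j$ is smaller or larger than all the elements of $R$.
\end{Definition}

\begin{Example}
For $\gamma=(2,0,2)$ the $1$-runs are $\{1\},\{2\},\{3\}$, and the only $2$-run
is $\{1,3\}$. For a partition, the runs are the classes of equal parts.
\end{Example}

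\begin{Definition}\label{def:queue}
Consider an array with columns $1,\dots,n$ and rows $0,\dots,L$, numbered from
the bottom. A \emph{$\gamma$-queue with basement $\sigma$} is a family $\phi$ of
$n$ \emph{strings} of balls. The string $i$ has one ball in each row
$r=0,\dots,\gamma_i$, in the column $\phi_i(r)$, and its consecutive balls are
\emph{linked}. We require that $\phi_i(0)=\sigma(i)$, that no two balls occupy
the same cell, and that
\begin{equation}\label{eq:rule}
\phi_i(r)=\phi_j(r-1)\ \text{ with }\ j\neq i\quad\Longrightarrow\quad
\text{the $r$-run of $j$ is strictly left of the $r$-run of $i$.}
\end{equation}
The monomial of $\phi$ is $x^\phi=\prod_i\prod_{r=1}^{\gamma_i}x_{\phi_i(r)}$.
\end{Definition}

In particular, a ball which lies directly above a ball of its own run is linked
to it. Such a link is called \emph{vertical}. Any other link is drawn from its
upper ball towards the right, around the cylinder if necessary.

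For an $r$-run $R$ with $\gamma_R\geq r$, put
\begin{equation}\label{eq:C}
C_{R,r}=\{\phi_j(r-1):\ j>R,\ r-1\leq\gamma_j<\gamma_R\}\ \cup\
\{\phi_j(r):\ j<R,\ r\leq\gamma_j\leq\gamma_R\}.
\end{equation}
By \eqref{eq:rule} this union is disjoint, and it does not meet the columns
occupied by $R$ in the rows $r-1$ and $r$.

\begin{Definition}\label{def:wt}
Draw the non-vertical links of $R$ between the rows $r$ and $r-1$ one after the
other, taking their upper balls from right to left. When a link is about to be
drawn, a column is \emph{free} if it belongs to $C_{R,r}$, or if it contains the
lower ball of a non-vertical link of $R$ which has not been drawn yet, the
current link included. For a link from column $u$ down to column $d$, let
$\mathrm{free}$ be the number of free columns and let $\mathrm{skip}$ be the
number of free columns in $\arc ud$. The weight of the link is
\begin{equation}\label{eq:link}
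\frac{(1-t)\,t^{\mathrm{skip}}\;q^{(\gamma_R-r+1)\,\chi(u>d)}}
{1-q^{\gamma_R-r+1}\,t^{\mathrm{free}}}.
\end{equation}
The \emph{weight} $\wt(\phi)$ is the product of the weights of all the
non-vertical links of $\phi$.
\end{Definition}

\begin{Example}
Let $\gamma=(0,1,2,2,0)$ and $\sigma={\rm id}$. In the queue
\[
\begin{array}{c|ccccc}
\text{row }2&4&\cdot&\cdot&\cdot&3\\
\text{row }1&2&4&3&\cdot&\cdot\\
\text{row }0&1&2&3&4&5
\end{array}
\]
each ball is marked with the index of its string. In row $1$, the link of
string $2$ has the free columns $2,5$ and the weight $\frac{1-t}{1-qt^2}$. The
link of string $3$ is vertical. That of string $4$ has the free columns $1,4,5$
and the weight $\frac{1-t}{1-q^2t^3}$. In row $2$, the link of string $3$ is
drawn first. It has the free columns $2,3$, goes around the cylinder and skips
column $2$, so its weight is $\frac{qt(1-t)}{1-qt^2}$. The last link has the
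weight $\frac{1-t}{1-qt}$. The monomial is $x_1^2x_2x_3x_5$.
\end{Example}

\subsection{The formula}

\begin{Theorem}\label{thm:main}
For every $\gamma\in\N^n$ and every $\sigma\in\Sn$,
\[
E_\gamma^\sigma=\sum_\phi \wt(\phi)\,x^\phi,
\]
where $\phi$ runs over the $\gamma$-queues with basement $\sigma$. For
$\sigma={\rm id}$ the left side is $E_\gamma$.
\end{Theorem}

\begin{proof}
We build the queues from the bottom. Suppose that the rows $0,\dots,r-1$ have
been chosen, and let $H$ be the set of empty columns of row $r-1$. Consider the
word
\[
\mathbf w_r=0_H\prod_{j:\ \gamma_j\geq r-1}(\gamma_j-r+1)_{\phi_j(r-1)},
\]
where products of letters are taken by increasing $j$. Then
$[\mathbf w_1]=E_\gamma^\sigma$. Also $[\mathbf w_{L+1}]=1$, since all its
heights are $0$. So it is enough to prove, for $1\leq r\leq L$, that
\begin{equation}\label{eq:row}
[\mathbf w_r]=\sum\ (\text{weight of the links from row $r$})
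\prod_{j:\ \gamma_j\geq r}x_{\phi_j(r)}\;\cdot\,[\mathbf w_{r+1}],
\end{equation}
the sum being over all the ways to add the row $r$ in accordance with
Definition~\ref{def:queue}.

We treat the $r$-runs from left to right. When we reach the run $R$, the columns
$\phi_j(r)$ have been chosen for $j<R$, and the current word is
\[
0_B\;h_A\;\mathbf v',\qquad
\mathbf v'=\prod_{\substack{j>R\\ \gamma_j\geq r-1}}(\gamma_j-r+1)_{\phi_j(r-1)}
\prod_{\substack{j<R\\ \gamma_j\geq r}}(\gamma_j-r)_{\phi_j(r)} .
\]
Here $h=\gamma_R-r+1$ and $A=\{\phi_i(r-1):i\in R\}$, and $B$ is the set of the
remaining columns. For the first run this word is $\mathbf w_r$.

If $h=0$, the block $h_A$ joins $0_B$, and the word already has the form
required for the next run.

If $h>0$, apply Theorem~\ref{thm:cross} with $a=h$, $b=0$ and $\mathbf v$ empty.
The spectators are the columns of the letters of $\mathbf v'$ with height less
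than $h$. For $j>R$ this condition reads $\gamma_j<\gamma_R$, and for $j<R$ it
reads $\gamma_j\leq\gamma_R$. So the spectators form the set $C_{R,r}$. After
expanding $W$, the terms are indexed by a set $A'\subseteq A\cup B$ with
$|A'|=|A|$ and a bijection $\beta:A'\setminus A\to A\setminus A'$.

Place the balls of $R$ in the columns $A'$ of row $r$. Link those of $A\cap A'$
vertically, and the others according to $\beta$. The inclusion
$A'\subseteq A\cup B$ says that the new balls avoid the cells already occupied
in row $r$, and that they do not lie above a ball of a later run. The vertical
links on $A\cap A'$ say that no ball lies above a different string of its own
run. Hence the pairs $(A',\beta)$ are exactly the admissible ways of extending
the strings of $R$. By \eqref{eq:w}, with $Q=q^{\gamma_R-r+1}$, the weight of
$\beta$ in Definition~\ref{def:W} is the product of the weights
\eqref{eq:link}.

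The word is now $h_{A'}\,0_{B'}\,\mathbf v'$. By part~1 of
Proposition~\ref{prop:moves}, we may order the first block as
$\prod_{i\in R}h_{\phi_i(r)}$. By part~2, we move these letters to the end of
the word, which lowers their heights by $1$ and produces the factor
$\prod_{i\in R}x_{\phi_i(r)}$. The word has again the form required for the next
run. After the last run it is $\mathbf w_{r+1}$, and \eqref{eq:row} is proved.
\end{proof}

\begin{Example}\label{ex:202}
Let $\gamma=(2,0,2)$, and put $c_1=\frac{1-t}{1-qt}$ and
$c_2=\frac{1-t}{1-q^2t^2}$. In row $1$, string $1$ must stay in its column.
String $3$ either stays, or goes to column $2$ with the weight $c_2$. In row $2$
the two strings form a single run, which can be continued in three ways. The six
queues give
\[
E_{202}=x_1x_3\,(x_1x_3+c_1x_1x_2+qc_1x_2x_3)
+c_2\,x_1x_2\,(x_1x_2+qc_1x_1x_3+qc_1x_2x_3).
\]
\end{Example}

\begin{Example}
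For $\gamma=(0,0,1,1)$, two queues have the monomial $x_1x_2$. By
Example~\ref{ex:W}, the coefficient of $x_1x_2$ in $E_{0011}$ is
$\frac{(1-t)(1-t^2)}{(1-qt)(1-qt^2)}$.
\end{Example}

\subsection{The number of terms}

For an $r$-run $R$ with $\gamma_R\geq r$, put
\[
m_{R,r}=\#\{j:\gamma_j<r-1\}+\#\{j<R:\gamma_j=r-1\}.
\]

\begin{Proposition}\label{prop:count}
The number of $\gamma$-queues with a given basement is
\[
\prod_{r\geq1}\ \prod_{R:\ \gamma_R\geq r}\ \sum_{k\geq0}k!\binom{|R|}{k}\binom{m_{R,r}}{k}.
\]
\end{Proposition}

\begin{proof}
In the proof of Theorem~\ref{thm:main} one has $|A|=|R|$ and $|B|=m_{R,r}$. A
pair $(A',\beta)$ is a partial matching between $B$ and $A$.
\end{proof}

If the conclusion of \eqref{eq:rule} is weakened to $j<i$, one obtains the
non-attacking fillings of \cite{HHL}. Their number is
$\prod_{r,R}(m_{R,r}+1)^{|R|}$. So the queues form a subset of these fillings,
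and the two sets coincide when the nonzero parts of $\gamma$ are distinct.

\begin{Example}
For $\gamma=(0,a,\dots,a)$ with $k$ parts equal to $a\geq1$, there are $(k+1)^a$
queues and $2^{ka}$ non-attacking fillings.
\end{Example}

\section{Partitions, ASEP polynomials and the Jack limit}\label{s5}

\subsection{The case of a partition}

We recall the queues of \cite{CMW}, which we call \emph{ordinary}. They have the
rows $1,\dots,L$, and the label of a ball is the length of its string. The links
are made from the top row downwards. In row $r$, the balls are treated by
decreasing label. For each label $a$, every ball with an unmatched ball directly
below it must first be linked to that ball. The other balls of label $a$ are
then linked from right to left. A non-vertical link has the weight
\eqref{eq:link} with $\gamma_R=a$, where the free balls are the unmatched balls
of row $r-1$. The polynomial $F_\mu$ is the weighted sum of the monomials of the
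ordinary queues in which the string ending in column $p$ of row $1$ has length
$\mu_p$. If $\mu_p=0$, this cell is empty.

\begin{Proposition}\label{prop:part}
Let $\lambda$ be weakly decreasing, and define $\mu$ by
$\mu_{\sigma(i)}=\lambda_i$. Deleting row $0$ is a bijection from the
$\lambda$-queues with basement $\sigma$ to the ordinary queues with bottom row
$\mu$. It preserves weights and monomials. In particular
$E_\lambda^\sigma=F_\mu$.
\end{Proposition}

\begin{proof}
The runs are the classes of equal parts, ordered by decreasing value. We have
$m_{R,1}=0$ for every run with $\lambda_R\geq1$, so all the links between the
rows $1$ and $0$ are vertical. Conversely, row $0$ determines the index of each
string of an ordinary queue.

For $r\geq2$, the rule \eqref{eq:rule} says that a ball can lie above another
string only if that string is strictly longer. In an ordinary queue, when the
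label $a$ is reached, the unmatched balls of row $r-1$ are those of label at
most $a$. So the compulsory vertical links express the same condition. Finally,
the second set in \eqref{eq:C} is empty, and the first one consists of the balls
of row $r-1$ with a smaller label. The two notions of a free column therefore
agree.
\end{proof}

Thus Theorem~\ref{thm:main} contains the identity $E_\lambda=F_\lambda$ of
\cite{CMW}, term by term.

\subsection{Expansion in ASEP polynomials}

Let $\lambda$ be the decreasing rearrangement of $\gamma$. We say that a queue
is \emph{nested} if each ball of the rows $r\geq1$ lies directly above a ball.

\begin{Lemma}\label{lem:nested}
\begin{enumerate}
\item The exponent of $x^\phi$ is a rearrangement of $\lambda$ if and only if
$\phi$ is nested.
\item An ordinary queue is nested if and only if all its links are vertical.
\end{enumerate}
\end{Lemma}

\begin{proof}
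1. Let $S_r$ be the set of columns occupied in row $r\geq1$, so that
$|S_r|=\lambda'_r$, and write $x^\phi=x^\nu$. If the $S_r$ are nested, then $\nu$
is a rearrangement of $\lambda$. In general
\[
\sum_p\nu_p^2=\sum_{r,s}|S_r\cap S_s|\leq\sum_{r,s}\min(\lambda'_r,\lambda'_s)
=\sum_i\lambda_i^2,
\]
and equality forces the $S_r$ to be nested.

2. Suppose that the queue is nested. Fix a row $r\geq2$ and use decreasing
induction on the label. A ball of row $r$ lies above its own string or above a
longer one. The balls of the longer strings in row $r-1$ are already covered by
their own vertical links. So the link is vertical. The converse is clear.
\end{proof}

For a nested queue $\phi$, write $x^\phi=x^{\mu(\phi)}$.

\begin{Theorem}\label{thm:asep}
For every $\gamma$ and $\sigma$,
\[
E_\gamma^\sigma=\sum_\phi\wt(\phi)\,F_{\mu(\phi)},
\]
where $\phi$ runs over the nested $\gamma$-queues with basement $\sigma$.
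\end{Theorem}

\begin{proof}
By part~3 of Proposition~\ref{prop:moves}, the heights of a word can be sorted
into decreasing order. With Proposition~\ref{prop:part}, this shows that
$E_\gamma^\sigma=\sum_\mu a_\mu F_\mu$, where $\mu$ runs over the rearrangements
of $\lambda$. By Lemma~\ref{lem:nested}, the coefficient of $x^\nu$ in $F_\mu$
is $\delta_{\mu\nu}$ for any two such rearrangements. Hence $a_\mu$ is the
coefficient of $x^\mu$ in $E_\gamma^\sigma$. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:nested}, it is the total weight of the nested queues with
$\mu(\phi)=\mu$.
\end{proof}

This is a second queue formula for $E_\gamma$. An ordinary queue stands on top
of a nested $\gamma$-queue, and only the ordinary queue carries variables.

\begin{Example}
In Example~\ref{ex:202} two of the queues are nested, and
$E_{202}=F_{202}+c_2F_{220}$.
\end{Example}

\subsection{Ordinary queues do not suffice}

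Call a rational function a \emph{product weight} if it is a constant times a
Laurent monomial in $q,t$ times a quotient of products of binomials $1-q^it^j$,
with $(i,j)\neq(0,0)$.

\begin{Proposition}\label{prop:no}
It is impossible to write $E_{012}=\sum_\phi c(\phi)\,x^\phi$, with $\phi$
running over the ordinary queues whose bottom row is a rearrangement of
$(2,1,0)$, and with every $c(\phi)$ a product weight.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:nested}, exactly one of these queues has the monomial
$x_1^2x_2$. So it suffices to show that the coefficient of $x_1^2x_2$ in
$E_{012}$ is not a product weight. The $(0,1,2)$-queues with this monomial are
\[
\begin{array}{ccc}3&\cdot&\cdot\\3&2&\cdot\\1&2&3\end{array}
\qquad\text{and}\qquad
\begin{array}{ccc}3&\cdot&\cdot\\2&3&\cdot\\1&2&3\end{array}
\]
With the notation of Example~\ref{ex:202}, their weights are $tc_2$ and
$c_1^2c_2$. The coefficient is therefore
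\[
\frac{(1-t)\big((1-t)^2+t(1-qt)^2\big)}{(1-qt)^2(1-q^2t^2)} .
\]
It is not identically zero, and it vanishes at $(q,t)=(3/8,-4)$. These two
numbers are multiplicatively independent, so no nonzero product weight vanishes
at this point.
\end{proof}

\subsection{Nonsymmetric Jack polynomials}

The monic nonsymmetric Jack polynomial $E_\gamma^{(\alpha)}$ is the limit of
$E_\gamma$ for $q=t^\alpha$ and $t\to1$. The number $|C_{R,r}|$ depends only on
$\gamma$, $R$ and $r$. Let $k_{R,r}(\phi)$ be the number of non-vertical links
of the run $R$ between the rows $r$ and $r-1$.

\begin{Corollary}
One has
\[
E_\gamma^{(\alpha)}=\sum_\phi x^\phi\prod_{r\geq1}\ \prod_{R:\ \gamma_R\geq r}\
\prod_{i=1}^{k_{R,r}(\phi)}\frac1{\alpha(\gamma_R-r+1)+|C_{R,r}|+i},
\]
where $\phi$ runs over the $\gamma$-queues with the identity basement.
\end{Corollary}

\begin{proof}
The weight \eqref{eq:link} tends to
$1/\big(\alpha(\gamma_R-r+1)+\mathrm{free}\big)$. On the non-vertical links of
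$R$, the statistic $\mathrm{free}$ takes each of the values
$|C_{R,r}|+1,\dots,|C_{R,r}|+k_{R,r}(\phi)$ once.
\end{proof}

This is a compressed form of the tableau formula of Knop and Sahi \cite{KS}.

\section{Conclusion}

The formula of Theorem~\ref{thm:main} records one path in the Yang--Baxter
graph. Along this path each run crosses the block of zeros and is then sent to
the end of the word. The crossing produces the links of the run, and the
rotation produces its balls. This gives a multiline queue formula with product
weights for every nonsymmetric Macdonald polynomial and every basement, and so
answers the question of \cite{CMW}.

Two equal parts are treated alike in row $r$ as soon as no different part of
size at least $r-1$ separates them. We do not claim that this compression is the
best possible, and it would be interesting to know the least number of terms in
a formula with product weights. Theorem~\ref{thm:cross} holds for any two
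heights, so other paths in the graph give other formulas, and some of them may
be shorter for particular compositions.

\begin{thebibliography}{99}
\bibitem{Al} P.~Alexandersson, Non-symmetric Macdonald polynomials and
Demazure--Lusztig operators, \emph{S\'em. Lothar. Combin.} \textbf{76} (2019).
\bibitem{BW} A.~Borodin, M.~Wheeler, Nonsymmetric Macdonald polynomials via
integrable vertex models, \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022).
\bibitem{CGW} L.~Cantini, J.~de~Gier, M.~Wheeler, Matrix product formula for
Macdonald polynomials, \emph{J.~Phys.~A} \textbf{48} (2015), 384001.
\bibitem{Ch} I.~Cherednik, Nonsymmetric Macdonald polynomials, \emph{Int. Math.
Res. Not.} (1995), 483--515.
\bibitem{CMW} S.~Corteel, O.~Mandelshtam, L.~Williams, From multiline queues to
Macdonald polynomials via the exclusion process, \emph{Amer. J. Math.}
\textbf{144} (2022), 395--436.
\bibitem{Fer} J.~P.~Ferreira, Row-strict quasisymmetric Schur functions,
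characterizations of Demazure atoms, and permuted basement nonsymmetric
Macdonald polynomials, Ph.D. thesis, University of California, Davis, 2011.
\bibitem{GR} W.~Guo, A.~Ram, Comparing formulas for type $GL_n$ Macdonald
polynomials, \emph{Algebr. Comb.} \textbf{5} (2022).
\bibitem{HHL} J.~Haglund, M.~Haiman, N.~Loehr, A combinatorial formula for
nonsymmetric Macdonald polynomials, \emph{Amer. J. Math.} \textbf{130} (2008),
359--383.
\bibitem{JL} E.~Y.~Jin, X.~Lin, Combinatorial formulas for Macdonald polynomials
by superizations, arXiv:2602.12672.
\bibitem{Kn} F.~Knop, Integrality of two variable Kostka functions,
\emph{J.~Reine Angew. Math.} \textbf{482} (1997), 177--189.
\bibitem{KS} F.~Knop, S.~Sahi, A recursion and a combinatorial formula for Jack
polynomials, \emph{Invent. Math.} \textbf{128} (1997), 9--22.
\bibitem{KOS} A.~Kuniba, M.~Okado, T.~Scrimshaw, A strange five vertex model and
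multispecies ASEP on a ring, preprint, 2024.
\bibitem{Las} A.~Lascoux, Yang--Baxter graphs, Jack and Macdonald polynomials,
\emph{Ann. Comb.} \textbf{5} (2001), 397--424.
\bibitem{Mar} J.~B.~Martin, Stationary distributions of the multi-type ASEP,
\emph{Electron. J. Probab.} \textbf{25} (2020).
\bibitem{PEM} S.~Prolhac, M.~R.~Evans, K.~Mallick, The matrix product solution
of the multispecies partially asymmetric exclusion process, \emph{J.~Phys.~A}
\textbf{42} (2009), 165004.
\bibitem{RY} A.~Ram, M.~Yip, A combinatorial formula for Macdonald polynomials,
\emph{Adv. Math.} \textbf{226} (2011), 309--331.
\bibitem{Sa} S.~Sahi, Interpolation, integrality, and a generalization of
Macdonald's polynomials, \emph{Int. Math. Res. Not.} (1996), 457--471.
\end{thebibliography}

\end{document}
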